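\documentclass{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\pagestyle{plain}
\title{A short proof that the wave trace of the disk\\
is smooth to the right of $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $0<\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of
$-\Delta$ on the unit disk in $\R^2$, repeated according to multiplicity.
The wave trace of the disk is the tempered distribution
\[
h(t)=\sum_{j=1}^\infty e^{it\sqrt{\lambda_j}} .
\]
We give a short, elementary proof of the following theorem of
Colin de Verdi\`ere, Guillemin and Jerison \cite{CGJ1}.

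\begin{thm}\label{main}
The restriction of $h$ to $2\pi<t<8$ is a smooth function, and it extends
to a smooth function on $2\pi\le t<8$.
\end{thm}

The closed billiard trajectories in the disk have lengths
$L_{k,\ell}=2k\sin(\pi\ell/k)$, where $\ell\ge1$ and $k\ge2\ell$.
The lengths $L_{k,1}$ increase to $2\pi$, and the next length is
$L_{4,2}=8$. The theorem says that the singularities piling up on the left
of $2\pi$ cannot be seen from the right. It is stated in \cite{CGJ1} that
the other cluster points behave in the same way, and we prove this too.

\begin{thm}\label{all}
For each positive integer $p$ there is $\delta>0$ such that the restriction
of $h$ to $(2\pi p,2\pi p+\delta)$ extends to a smooth function on
$[2\pi p,2\pi p+\delta]$.
\end{thm}

The link between eigenvalues and lengths of closed geodesics goes back to
Colin de Verdi\`ere \cite{CdV1}, Chazarain \cite{C}, and Duistermaat and
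Guillemin \cite{DG}. It was extended to manifolds with boundary by Andersson
and Melrose \cite{AM} and by Guillemin and Melrose \cite{GM}. These results
give smoothness on the open interval $(2\pi,8)$, but say nothing about the
endpoint. We do not use them.

The proof in \cite{CGJ1} regards the $m$th zero $\rho(m,n)$ of the Bessel
function $J_n$ as a function of two real variables, and applies Poisson
summation in both. Most of the work goes into symbol estimates for $\rho$.
They are obtained by differentiating steepest descent expansions of Hankel
functions and comparing with Airy functions near the turning point. In
\cite{CGJ2} the same authors treat the Friedlander model, where such
estimates are much easier. Their integration by parts theorem there also
applies to the disk, but it takes the symbol estimates as a hypothesis.

We keep the basic mechanism of \cite{CGJ1}: the slope $\de_n\rho$ exceeds
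$1$ by enough that each integration by parts gains a factor $\rho^{-1/3}$.
Two observations remove the rest of the work. First, by a classical formula
of Watson, the zeros solve a first order differential equation in $n$, and
the right side of this equation is a smooth function of $n/\rho$ and
$1/\rho$, even at the turning point. All the derivative estimates then come
from the chain rule. Second, after a suitable use of the symmetry
$n\mapsto-n$, Poisson summation in $n$ alone is enough. Thus we need no
asymptotic expansion of $J_n$, no continuous variable $m$, and no separate
arguments in different sectors.

\section{Outline of the Proof}

For real $\nu$, let $Z_\nu$ be the set of positive zeros of $J_\nu$, and let
\[
Z=\{(\nu,x):\ \nu\in\R,\ x\in Z_\nu\}.
\]
Positive zeros are simple, so $Z$ is a smooth curve, closed in the half
plane $x>0$, on which $\nu$ is a local coordinate. A prime, or a superscript
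$(k)$, will denote differentiation with respect to $\nu$ along $Z$.

The eigenfunctions of the disk are $J_n(xr)e^{in\theta}$ with $n\in\Z$ and
$x\in Z_n$, and $Z_{-n}=Z_n$. Hence, if $\chi$ is any function with
$\chi(s)+\chi(-s)=2$, and $\phi$ has compact support, then
\begin{equation}\label{sym}
\sum_j\phi\big(\sqrt{\lambda_j}\big)
=\sum_{n\in\Z}\ \sum_{x\in Z_n}\chi(n/x)\,\phi(x).
\end{equation}

We use the variables $s=\nu/x$ and $\e=1/x$, and the function
\[
f(s)=\int_0^\infty\frac{dv}{s+\cosh v}\quad(s>-1);\qquad
f(\cos\alpha)=\frac{\alpha}{\sin\alpha}\quad(0<\alpha<\pi).
\]
By the first formula $f$ is strictly decreasing and convex. By the second,
$f(0)=\pi/2$, $f(1)=1$, and the slope of $f$ at $s=1$ is $-1/3$. Therefore
\begin{equation}\label{convex}
f(s)\ge1+(1-s)/3 .
\end{equation}

The next two propositions contain all that we need to know about the zeros.

\begin{prop}\label{ode}
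There is a real function $F\in C^\infty((-1,\infty)\times\R)$, with
$F(s,0)=f(s)$, such that $x'=F(s,\e)$ on the part of $Z$ where $s>-1$.
\end{prop}

\begin{prop}\label{sturm}
{\rm a)} At each point of $Z$ with $x\ge1$ we have $1-s\ge\frac12\e^{2/3}$.

{\rm b)} For all $\nu\in\R$ and $R>0$, the set $Z_\nu$ has at most $1+R$
points in $[R/2,2R]$.
\end{prop}

Let $I\subset(0,\infty)$ be a compact interval. We say that
$\chi\in C^\infty(\R)$ is \emph{adapted} to $I$ if
$\chi(s)+\chi(-s)=2$, if $\supp\chi\subset[s_0,\infty)$ for some $s_0>-1$,
and if, for some $c>0$,
\begin{equation}\label{adapted}
\dist\big(tf(s),2\pi\Z\big)\ge c(1-s)
\qquad(t\in I,\ s\in\supp\chi,\ s\le1).
\end{equation}

\begin{thm}\label{est}
Suppose that some $\chi$ is adapted to $I$. Then for every
$\psi\in C_0^\infty((1/2,2))$ and every $N$,
\begin{equation}\label{decay}
\Big|\sum_j\psi\big(\sqrt{\lambda_j}/R\big)\,e^{it\sqrt{\lambda_j}}\Big|
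\le C_NR^{-N}\qquad(t\in I,\ R\ge1).
\end{equation}
Consequently $h$ agrees, in the interior of $I$, with a function in
$C^\infty(I)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=[2\pi,T]$ with $2\pi<T<8$. Since $Tf(0)=\pi T/2<4\pi$, there is
$s_0\in(-1,0)$ with $Tf(s_0)<4\pi$. Take a smooth $\chi$ such that $\chi-1$
is odd and $\chi=0$ on $(-\infty,s_0]$. For $t\in I$ and $s_0\le s\le1$,
\eqref{convex} gives
\[
2\pi+\tfrac{2\pi}{3}(1-s)\le tf(s)\le Tf(s_0)<4\pi .
\]
So $\chi$ is adapted to $I$, and Theorem \ref{est} applies for every such $T$.
\end{proof}

Theorem \ref{est} is proved in Section 3, and the two propositions in
Section 4. In Section 5 we obtain Theorem \ref{all} by choosing a different
$\chi$.

\section{Integration by Parts}

\begin{lem}\label{chain}
Let $G(s,\e)$ be smooth on $(-1,\infty)\times\R$, and let $s_0>-1$. At the
points of $Z$ where $s\ge s_0$ and $x\ge1$,
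\[
|G^{(k)}|\le C_k\,x^{-k}(1-s),\qquad k\ge1 .
\]
\end{lem}

\begin{proof}
By Proposition \ref{ode}, $s'=\e(1-sF)$ and $\e'=-\e^2F$. Hence
$G^{(k)}=\e^kG_k(s,\e)$, where the smooth functions $G_k$ are given by
$G_0=G$ and
\[
G_{k+1}=(1-sF)\,\de_sG_k-\e F\,\de_\e G_k-kFG_k .
\]
Since $F(1,0)=1$, we have $G_{k+1}(1,0)=-kG_k(1,0)$. So $G_k(1,0)=0$ for all
$k\ge1$, and $|G_k|\le C_k(1-s+\e)$ on the rectangle $[s_0,1]\times[0,1]$.
By Proposition \ref{sturm}(a), the points in question lie in this rectangle
and satisfy $\e\le2(1-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
It is enough to prove \eqref{decay} for large $R$. The constants below do
not depend on $R$, on $t\in I$, or on $\ell$.

For $b\in C_0^\infty(Z)$, the function
$\nu\mapsto\sum_{x\in Z_\nu}b(\nu,x)$ belongs to $C_0^\infty(\R)$, and its
derivative is $\sum_{x\in Z_\nu}b'(\nu,x)$. (Use a partition of unity to
reduce to a single graph.) We write $\int_Zb\,d\nu$ for its integral over
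$\R$. Thus $\int_Zb'\,d\nu=0$.

Let $a=\psi(x/R)\chi(s)$, regarded as a function on $Z$. On its support,
$R/2\le x\le2R$ and $s_0\le s<1$, so $|\nu|\le2R$. Hence
$a\in C_0^\infty(Z)$, and by Proposition \ref{sturm}(b) its support has
$d\nu$-measure $O(R^2)$. By \eqref{sym} and the Poisson summation formula,
the sum in \eqref{decay} equals
\begin{equation}\label{poisson}
\sum_{\ell\in\Z}\int_Z a\,e^{i(tx-2\pi\ell\nu)}\,d\nu .
\end{equation}
The derivative of the phase along $Z$ is $g=tF(s,\e)-2\pi\ell$.

All the estimates that follow are on $\supp a$. There $tf(s)$ is bounded, so
\eqref{adapted} gives $|tf(s)-2\pi\ell|\ge c_1(1+|\ell|)(1-s)$ with $c_1>0$.
By Proposition \ref{sturm}(a),
\[
|F(s,\e)-f(s)|\le C\e\le CR^{-1/3}(1-s).
\]
Therefore, for large $R$,
\begin{equation}\label{lower}
|g|\ge\tfrac12c_1(1+|\ell|)(1-s)\ge c_2(1+|\ell|)R^{-2/3},\qquad c_2>0 .
\end{equation}
Lemma \ref{chain} with $G=F$ and the first inequality in \eqref{lower} give
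$|g^{(k)}/g|\le C_kR^{-k}$. Now $(1/g)^{(k)}$ is a linear combination of
products $g^{-1}\prod_i(g^{(k_i)}/g)$ with $\sum k_i=k$. Hence
\begin{equation}\label{inverse}
|(1/g)^{(k)}|\le C_k(1+|\ell|)^{-1}R^{2/3-k},\qquad k\ge0 .
\end{equation}
The lemma also shows that $\chi(s)^{(k)}$ and $(x/R)^{(k)}=F^{(k-1)}/R$ are
$O(R^{-k})$ for $k\ge1$. So
\begin{equation}\label{amplitude}
|a^{(k)}|\le C_kR^{-k},\qquad k\ge0 .
\end{equation}

An integration by parts in the $\ell$th integral of \eqref{poisson} replaces
$a$ by $(ia/g)'$. After $M$ steps, the amplitude is a linear combination of
the products
\[
a^{(k_0)}(1/g)^{(k_1)}\cdots(1/g)^{(k_M)},\qquad k_0+\cdots+k_M=M .
\]
By \eqref{inverse} and \eqref{amplitude}, each of these is
$O((1+|\ell|)^{-M}R^{-M/3})$. For $M\ge2$ it follows that \eqref{poisson} is
$O(R^{2-M/3})$. This proves \eqref{decay}.

Finally, choose $\psi$ so that $\sum_{k\ge0}\psi(2^{-k}x)=1$ for $x\ge1$.
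Since $\lambda_1>1$, we have $h=\sum_{k\ge0}h_k$ as distributions, where
$h_k$ is the finite sum in \eqref{decay} with $R=2^k$. The derivative
$\de_t^rh_k$ is $(iR)^r$ times the same sum with $y^r\psi(y)$ in place of
$\psi(y)$. So \eqref{decay} shows that $\sum h_k$ converges in $C^\infty(I)$.
\end{proof}

\section{The zeros of Bessel functions}

Put $D=x\de_x$ and $q=x^2-\nu^2$. Bessel's equation for $J=J_\nu(x)$ is then
$D^2J+qJ=0$.

\begin{proof}[Proof of Proposition \ref{sturm}]
We apply the Sturm comparison theorem in the variable $y=\log x$, in which
$D=\de_y$.

a) Let $\rho\ge1$ be a zero of $J_\nu$. We must show that
$\rho-\nu\ge\frac12\rho^{1/3}$. This is clear if $\nu\le\rho/2$, so assume
$\nu>\rho/2$. The functions $J$ and $DJ$ are positive for small $x$, and by
the equation they stay positive as long as $q\le0$, that is, up to $x=\nu$.
Thus $\rho>\nu$. On $\nu\le x\le\rho$ we have
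$q\le\omega^2:=\rho^2-\nu^2$, so comparison with $\cos(\omega(y-\log\nu))$
gives $\omega\log(\rho/\nu)\ge\pi/2$. Therefore
\[
1\le(\rho^2-\nu^2)\log^2(\rho/\nu)
\le2\rho(\rho-\nu)\Big(\frac{\rho-\nu}{\nu}\Big)^2
\le\frac{8(\rho-\nu)^3}{\rho}.
\]

b) For $x\le2R$ we have $q\le4R^2$, so consecutive zeros are at least
$\pi/(2R)$ apart in the variable $y$. In this variable the interval
$[R/2,2R]$ has length $\log4<\pi/2$.
\end{proof}

Let $K_0(z)=\int_0^\infty e^{-z\cosh v}\,dv$ be the modified Bessel function.
It satisfies $(z\de_z)^2K_0=z^2K_0$. As $z\to0^+$ we have $K_0=O(|\log z|)$
and $z\de_zK_0\to-1$, and as $z\to\infty$ both $K_0$ and $\de_zK_0$ are
$O(e^{-z})$. The following identity is in \cite[\S15.6]{W}. To keep the paper
self-contained we verify it, using the third order equation with which
Wilkins \cite{Wi} proved Nicholson's formula; see also \cite{M}.

\begin{lem}[Watson's formula]\label{watson}
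On $Z$ we have $x'=2xP$, where
\[
P(\nu,x)=\int_0^\infty K_0(2x\sinh\tau)\,e^{-2\nu\tau}\,d\tau .
\]
\end{lem}

\begin{proof}
Write $z=2x\sinh\tau$ and $K=K_0(z)$. On functions of $z$ we have $D=z\de_z$
and $\de_\tau=(\coth\tau)D$. For $j\ge0$ and $0<\gamma<1$, the facts above
give $D^jK=O(z^{-\gamma}e^{-z/2})$. So we may differentiate under the
integral sign, $P$ is entire in $\nu$, and for $\nu>0$ we have
$D^jP=O(x^{-\gamma})$ as $x\to0$. From $D^2K=z^2K$ we get
$\de_\tau DK=2x^2(\sinh2\tau)K$ and
\[
\de_\tau^2DK=4x^2\big((\cosh2\tau)K+(\cosh^2\tau)DK\big)
=(D^3+4x^2D+4x^2)K .
\]
Hence
\begin{align*}
(D^3+4qD+4x^2)P&=\int_0^\infty e^{-2\nu\tau}(\de_\tau^2-4\nu^2)DK\,d\tau\\
&=\Big[e^{-2\nu\tau}(\de_\tau+2\nu)DK\Big]_0^\infty=2\nu .
\end{align*}

Let $\dot J=\de_\nu J$, so that $D^2\dot J+q\dot J=2\nu J$, and set
\[
U=2P(DJ)^2-2(DP)J\,DJ+(D^2P+2qP)J^2,\qquad V=J\,D\dot J-\dot J\,DJ .
\]
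Differentiating, and using $Dq=2x^2$, we find
\[
DU=J^2\,(D^3+4qD+4x^2)P=2\nu J^2=DV .
\]
If $\nu>0$, the power series of $J$ shows that $J$, $DJ$, $\dot J$ and
$D\dot J$ are $O(x^\nu|\log x|)$ as $x\to0$. Taking $\gamma<2\nu$, we see
that $U$ and $V$ tend to $0$. So $U=V$ for $\nu>0$, and by analyticity for
all $\nu$. At a zero of $J$ this identity says that $2P\,DJ=-\dot J$. Thus
$x'=-\dot J/\de_xJ=2xP$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ode}]
Substitute $u=2x\sinh\tau$ in Lemma \ref{watson}. Then $2x\tau=A(u,\e)$ and
$x'=F(s,\e)$, where
\[
A(u,\e)=\int_0^u\frac{dv}{\sqrt{1+\e^2v^2/4}},\qquad
F(s,\e)=\int_0^\infty K_0(u)\,e^{-sA}\,\de_uA\,du .
\]
These formulas make sense for all real $\e$. We have $0\le A\le u$, and each
$\e$-derivative of $A$ or of $\de_uA$ is bounded by a polynomial in $u$,
uniformly in $\e$. Let $0<\eta<1$ and $-1+\eta\le s\le1/\eta$. Then each
$(s,\e)$-derivative of the integrand is bounded by a function of the form
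$C(1+u)^me^{(1-\eta)u}K_0(u)$, which is integrable. So $F$ is smooth for
$s>-1$. Finally, $A(u,0)=u$, and therefore
\[
F(s,0)=\int_0^\infty\!\!\int_0^\infty e^{-u(s+\cosh v)}\,du\,dv=f(s).
\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The other cluster points}

\begin{proof}[Proof of Theorem \ref{all}]
Let $T=2\pi p$. We construct a function adapted to $[T,T+\delta]$. Put
\[
E=(-\infty,-1]\cup\{s\in(-1,1):\ Tf(s)\in2\pi\Z\}.
\]
Since $f$ is strictly decreasing and $f(1)$ is finite, $E$ has only finitely
many points in $[\sigma,1)$ for each $\sigma>-1$. So $E$ is closed.

We claim that $E$ and $-E$ are disjoint. If not, then $\pm\cos\alpha\in E$
for some $\alpha\in(0,\pi)$, and there are integers $k>\ell>0$ with
\[
T\alpha=2\pi\ell\sin\alpha,\qquad T(\pi-\alpha)=2\pi(k-\ell)\sin\alpha .
\]
Adding these gives $T=2k\sin\alpha$, and then $\alpha=\pi\ell/k$. Thus
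$T=2k\sin(\pi\ell/k)$ is algebraic, which contradicts the transcendence of
$\pi$. (Transcendence is used for the same purpose in \cite{CGJ2}.)

Choose a smooth function $\beta$ equal to $0$ near $E$ and to $1$ near $-E$,
and let $\chi(s)=1+\beta(s)-\beta(-s)$. Then $\chi(s)+\chi(-s)=2$, and $\chi$
vanishes near $E$. It remains to check \eqref{adapted}. Fix $s_1\in(0,1)$
with $Tf(s_1)<T+\pi$. If $\delta$ is small and $T\le t\le T+\delta$, then by
\eqref{convex},
\[
T(1-s)/3\le tf(s)-T\le\pi\qquad(s_1\le s\le1).
\]
On the compact set $\supp\chi\cap[-1,s_1]$, which does not meet $E$, the
function $Tf$ stays at a positive distance from $2\pi\Z$. For small $\delta$
the same holds for $tf$, uniformly in $t$. So $\chi$ is adapted to
$[T,T+\delta]$, and Theorem \ref{est} applies.
\end{proof}

\section{Final Remarks}

The length spectrum enters the proof only as an obstruction to the choice of
$\chi$. Because $\chi(s)+\chi(-s)=2$, the function $\chi$ can be made to
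vanish near $s$ or near $-s$, but not near both. The computation in Section 5
shows that both are required only when $t$ is one of the $L_{k,\ell}$. For
example, at $t=8$ one would need $\chi(0)=0$. At $s=1$ the function $\chi$
cannot vanish, and there it is the inequality $f(s)>1$, for $s<1$, that
distinguishes the right side of $2\pi$ from the left.

The indexing of the spectrum by all $n\in\Z$, with its symmetry
$n\mapsto-n$, also appears in Colin de Verdi\`ere's work on the Weyl
remainder for the disk \cite{CdV2}. Here it lets us avoid a cutoff at $n=0$
on the scale of the lattice, which is why no cancellation between different
values of $m$ is needed. Watson's formula is a standard tool for monotonicity
and concavity properties of Bessel zeros; see the survey \cite{E}. I am not
aware of an earlier application of it to the wave trace.

The argument does not recover the two-variable symbol estimates of
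\cite{CGJ1}, which may be useful for other purposes. It also relies on
separation of variables, and so does not address the conjecture in
\cite{CGJ1} that the result holds for general convex domains.

\end{document}
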